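\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\Oext}{\R^N\setminus\overline\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[The generalized fractional Pohozaev identity]{A short proof of the generalized fractional Pohozaev identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the fractional Pohozaev identity and the integration by parts formula of Djitte, Fall and Weth, for all $s\in(0,1)$, all bounded open sets of class $C^{1,1}$ and all Lipschitz vector fields. The equation is tested with a single function, a symmetric difference quotient of the solution. A change of variables gives the bulk term, and two Beta integrals give the boundary term together with its constant.
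\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge1$, $s\in(0,1)$ and a bounded open set $\Omega\subset\R^N$ with $C^{1,1}$ boundary and outer unit normal $\nu$. This note concerns integral identities for the problem
\begin{equation}\label{eq:semilinear}
\Ds u=f(u)\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega,
\end{equation}
where $f:\R\to\R$ is locally Lipschitz, and for its linear counterpart. The fractional Laplacian is the operator associated with the form
\[
\cE(v,w)=\iint_{\R^{2N}}(v(x)-v(y))(w(x)-w(y))K(x,y)\,dxdy
\]
on $H^s(\R^N)$, where
\[
K(x,y)=\frac{c_{N,s}}{2}|x-y|^{-N-2s},\qquad c_{N,s}=\pi^{-\frac N2}s4^s\frac{\Gamma(\frac N2+s)}{\Gamma(1-s)}.
\]
Let $\cH^s_0(\Omega)$ consist of the functions in $H^s(\R^N)$ which vanish outside $\Omega$. For $u\in\cH^s_0(\Omega)$, we write $\Ds u=g\in L^\infty(\Omega)$ if
\begin{equation}\label{eq:weak}
\cE(u,\vp)=\int_\Omega g\vp\,dx\qquad\text{for all }\vp\in\cH^s_0(\Omega).
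\end{equation}
Bounded weak solutions of \eqref{eq:semilinear} correspond to $g=f(u)$. Put $\delta(x)=\dist(x,\R^N\setminus\Omega)$. Ros-Oton and Serra \cite[Proposition 1.1 and Theorem 1.2]{RS-reg} showed that \eqref{eq:weak} with $g\in L^\infty(\Omega)$ implies
\begin{equation}\label{eq:reg}
u\in C^s(\R^N),\qquad\text{and}\qquad \psi_u:=u/\delta^s\ \text{ extends continuously to }\overline\Omega .
\end{equation}
In \cite{RS-Poh} they went on to discover the fractional Pohozaev identity, in which $\psi_u$ takes the place of the normal derivative.

Djitte, Fall and Weth \cite{DFW} extended this identity from the dilation field $\cX(x)=x$ to an arbitrary globally Lipschitz field $\cX:\R^N\to\R^N$. Their results involve the kernel
\[
K_\cX(x,y)=\Bigl[\dv\cX(x)+\dv\cX(y)-(N+2s)\frac{(\cX(x)-\cX(y))\cdot(x-y)}{|x-y|^2}\Bigr]K(x,y)
\]
and the form $\cE_\cX$ obtained from $\cE$ on replacing $K$ by $K_\cX$. Since $|K_\cX|\le CK$ a.e., this form is continuous on $H^s(\R^N)$. We give a new proof of the following two theorems, which are Theorems 1.1 and 1.2 of \cite{DFW}.

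\begin{theorem}\label{thm:poh}
Let $u\in\cH^s_0(\Omega)\cap L^\infty(\Omega)$ solve \eqref{eq:semilinear} weakly, and put $F(t)=\int_0^tf(\tau)\,d\tau$. For every Lipschitz field $\cX$,
\begin{equation}\label{eq:poh}
\Gamma(1+s)^2\int_{\partial\Omega}\psi_u^2\,\cX\cdot\nu\,d\sigma=2\int_\Omega F(u)\dv\cX\,dx-\cE_\cX(u,u).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:ibp}
Let $u\in\cH^s_0(\Omega)$ satisfy $\Ds u\in L^\infty(\Omega)$. If $2s\le1$, suppose also that $\Ds u\in C^\alpha_{loc}(\Omega)$ for some $\alpha>1-2s$. For every Lipschitz field $\cX$,
\begin{equation}\label{eq:ibp}
2\int_\Omega\nabla u\cdot\cX\,\Ds u\,dx=-\Gamma(1+s)^2\int_{\partial\Omega}\psi_u^2\,\cX\cdot\nu\,d\sigma-\cE_\cX(u,u).
\end{equation}
\end{theorem}

For $2s>1$, the integrand on the left of \eqref{eq:ibp} belongs to $L^1(\Omega)$. For $2s\le1$ it is continuous in $\Omega$, but the hypotheses do not control the local H\"older norms of $\Ds u$ near $\partial\Omega$. We then read the integral as
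\begin{equation}\label{eq:improper}
\lim_{k\to\infty}\int_\Omega\zeta_k\,\nabla u\cdot\cX\,\Ds u\,dx,\qquad\zeta_k=\chi(k\delta),
\end{equation}
where $\chi:[0,\infty)\to[0,1]$ is any Lipschitz function which vanishes near $0$ and equals $1$ near $\infty$. This is how the integral arises in the proof in \cite{DFW}. We prove that the limit exists. By dominated convergence, it is the Lebesgue integral whenever the integrand is in $L^1(\Omega)$.

Both theorems will follow from an identity which contains no derivative of $u$. For small $t>0$, we set
\[
\Phi_t=\id+t\cX\qquad\text{and}\qquad D_tw=D_t^\cX w=\frac{w\circ\Phi_t-w\circ\Phi_t^{-1}}{t}.
\]

\begin{theorem}\label{thm:quot}
Let $u\in\cH^s_0(\Omega)$ satisfy $\Ds u\in L^\infty(\Omega)$. For every Lipschitz field $\cX$,
\begin{equation}\label{eq:quot}
\lim_{t\to0^+}\int_\Omega D_tu\,\Ds u\,dx=-\Gamma(1+s)^2\int_{\partial\Omega}\psi_u^2\,\cX\cdot\nu\,d\sigma-\cE_\cX(u,u).
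\end{equation}
\end{theorem}

The proof consists in letting $t\to0^+$ in
\begin{equation}\label{eq:tested}
\cE(u,D_tu)=\int_\Omega D_tu\,\Ds u\,dx+\int_{\Oext}D_tu\,\Ds u\,dx.
\end{equation}
The left side tends to $-\cE_\cX(u,u)$ by a change of variables. The last integral extends only over a layer of width $O(t)$, and it tends to the boundary term by dominated convergence. The only result quoted in this proof is \eqref{eq:reg}, which is also what gives the boundary term its meaning. To pass to Theorems \ref{thm:poh} and \ref{thm:ibp}, we use interior estimates and classical potential theory, stated below where they are needed.

Let us compare this with earlier proofs. The argument of \cite{RS-Poh} uses one-sided difference quotients along dilations. It requires an expansion of $(-\Delta)^{s/2}u$ near $\partial\Omega$ and a reduction to star-shaped domains; see \cite{RSV,Grubb,DRSV} for other operators and methods. In \cite{DFW}, the identity is proved first for regular functions with compact support and then applied to cut-offs of $u$. The error terms are handled by the limit formula \cite[Proposition 2.4]{DFW-Had}, which relies on the estimate for $\nabla\psi_u$ from \cite{FJ}. The kernel expansion \eqref{eq:kernel} below comes from \cite{DFW-Had,DFW}. Ortega \cite{Ortega} treats the fractional $p$-Laplacian, for $C^2$ domains and fields, by testing with a one-sided difference along an outward flow. This leaves a remainder in the form of a singular double integral, which has to be shown to concentrate at the boundary.

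The closest work is that of H.~Chen and R.~Chen \cite{CC} on the fractional-logarithmic Laplacian and $C^1$ fields. They obtain the boundary term from the exterior values of the operator and a Beta integral. A computation of the same kind gives the constant $\Gamma(1+s)$ in the fractional one-phase problem, see Fern\'andez-Real and Ros-Oton \cite{FR}. Our Lemma \ref{lem:whole} and formula \eqref{eq:h-limit} are the counterparts for $\Ds$ of \cite[Lemma 2.3 and Proposition 2.2]{CC}, and the constant in \eqref{eq:h-limit} is evaluated as it is there. The proof in \cite{CC} continues with an identity for smooth functions, a mollification of the equation, a commutator estimate and a blow-up analysis of the mollified gradient. Our contribution is to replace these four steps by the test function $D_tu$. Its symmetric form also avoids the remainder of the one-sided methods, and it allows Lipschitz fields with no sign condition on $\cX\cdot\nu$.

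Section \ref{sec:main} contains the proofs of Theorems \ref{thm:quot} and \ref{thm:poh}, and of Theorem \ref{thm:ibp} for $2s>1$. Section \ref{sec:small} deals with the limit \eqref{eq:improper} for $2s\le1$.

\section{Proof of the generalized Pohozaev identity}\label{sec:main}

From now on, $u\in\cH^s_0(\Omega)$ satisfies \eqref{eq:weak} with $g\in L^\infty(\Omega)$, and $t>0$ is small. In particular $t\Lip(\cX)\le\frac12$, so $\Phi_t$ is a bijection of $\R^N$ and both $\Phi_t$ and $\Phi_t^{-1}$ are $2$-Lipschitz. From $\Phi_t^{-1}(x)=x-t\cX(\Phi_t^{-1}(x))$ we get
\begin{equation}\label{eq:Phi}
\Phi_t^{\pm1}(x)=x\pm t\cX(x)+O(t^2)\qquad\text{uniformly on bounded sets.}
\end{equation}
We fix $M>\max_{\overline\Omega}|\cX|$, so that $|\Phi_t^{\pm1}(x)-x|<Mt$ for $x\in\overline\Omega$ and small $t$.

Let $d=\dist(\cdot,\partial\Omega)$. Since $\Omega$ is of class $C^{1,1}$, a neighborhood of $\partial\Omega$ has bi-Lipschitz normal coordinates
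\begin{equation}\label{eq:normal}
x=z+r\nu(z),\qquad d(x)=|r|,\qquad dx=(1+O(|r|))\,dr\,d\sigma(z),
\end{equation}
with $z\in\partial\Omega$ and $|r|<r_0$. For $N=1$, $\sigma$ is the counting measure. In particular, $|\{d<\eps\}|\le C\eps$ for small $\eps$, and $d^{-\beta}\in L^1_{loc}(\R^N)$ for $\beta<1$.

We begin with the left side of \eqref{eq:tested}.

\begin{lemma}\label{lem:bulk}
We have $D_tu\in H^s(\R^N)\cap C_c(\R^N)$, and $\cE(u,D_tu)\to-\cE_\cX(u,u)$ as $t\to0^+$.
\end{lemma}

\begin{proof}
The maps $\Phi_t^{\pm1}$ are uniformly bi-Lipschitz, so the functions $u\circ\Phi_t^{\pm1}$ are bounded in $H^s(\R^N)$. They are continuous, are supported in a fixed ball and tend to $u$ uniformly. Hence they tend to $u$ weakly in $H^s(\R^N)$.

The Jacobian determinant of $\Phi_t$ is $J_t=1+t\dv\cX+O(t^2)$, and
\[
\frac{|\Phi_t(x)-\Phi_t(y)|^2}{|x-y|^2}=1+2t\,\frac{(\cX(x)-\cX(y))\cdot(x-y)}{|x-y|^2}+O(t^2).
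\]
Therefore, uniformly for a.e. $(x,y)$,
\begin{equation}\label{eq:kernel}
K(\Phi_t(x),\Phi_t(y))J_t(x)J_t(y)=K(x,y)+tK_\cX(x,y)+O(t^2)K(x,y).
\end{equation}
Replacing $(x,y)$ by $(\Phi_t(x),\Phi_t(y))$ in the integral defining $\cE(u,u\circ\Phi_t^{-1})$, we obtain
\[
\cE(u,u\circ\Phi_t^{-1})=\cE(u\circ\Phi_t,u)+t\,\cE_\cX(u\circ\Phi_t,u)+O(t^2).
\]
Thus $\cE(u,D_tu)=-\cE_\cX(u\circ\Phi_t,u)+O(t)$, and the weak convergence gives the claim.
\end{proof}

Outside $\overline\Omega$, the fractional Laplacian of $u$ is the function
\[
h(x)=-c_{N,s}\int_\Omega\frac{u(y)}{|x-y|^{N+2s}}\,dy,\qquad x\in\Oext .
\]
Here $|u(y)|=|u(y)-u(x)|\le C|x-y|^s$ by \eqref{eq:reg}, and $|x-y|\ge d(x)$. Hence
\begin{equation}\label{eq:h-bound}
|h(x)|\le c_{N,s}\int_\Omega\frac{|u(y)|}{|x-y|^{N+2s}}\,dy\le Cd(x)^{-s}.
\end{equation}
The next lemma justifies \eqref{eq:tested}.

\begin{lemma}\label{lem:whole}
For every $\vp\in H^s(\R^N)\cap C_c(\R^N)$,
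\begin{equation}\label{eq:whole}
\cE(u,\vp)=\int_\Omega g\vp\,dx+\int_{\Oext}h\vp\,dx.
\end{equation}
\end{lemma}

\begin{proof}
If $\vp=0$ outside $\Omega$, this is \eqref{eq:weak}. If $\vp=0$ in $\Omega$, it follows from Fubini's theorem, because then
\[
(u(x)-u(y))(\vp(x)-\vp(y))=-u(x)\vp(y)-u(y)\vp(x).
\]
Adding the two cases, we get \eqref{eq:whole} for every compactly supported Lipschitz function which vanishes on $\partial\Omega$.

Now let $\vp\in C_c^\infty(\R^N)$ and $\theta_\eps=(1-d/\eps)_+\,\vp$. Then \eqref{eq:whole} holds for $\vp-\theta_\eps$. Since $\|\theta_\eps\|_{L^1}\le C\eps$, $\|\nabla\theta_\eps\|_{L^1}\le C$ and $u\in C^s(\R^N)$, we have
\[
|\cE(u,\theta_\eps)|\le C\int_{\R^N}\frac{\|\theta_\eps(\cdot+y)-\theta_\eps\|_{L^1}}{|y|^{N+s}}\,dy
\le C\int_{\R^N}\frac{\min\{\eps,|y|\}}{|y|^{N+s}}\,dy\le C\eps^{1-s}.
\]
Letting $\eps\to0$ and using \eqref{eq:h-bound}, we obtain \eqref{eq:whole} for $\vp$. Finally, any $\vp\in H^s(\R^N)\cap C_c(\R^N)$ is a limit, uniformly and in $H^s(\R^N)$, of smooth functions supported in a fixed ball.
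\end{proof}

We turn to the boundary term.

\begin{lemma}\label{lem:bdry}
We have
\[
\lim_{t\to0^+}\int_{\Oext}h\,D_tu\,dx=\Gamma(1+s)^2\int_{\partial\Omega}\psi_u^2\,\cX\cdot\nu\,d\sigma .
\]
\end{lemma}

\begin{proof}
Outside $\Omega$, the function $D_tu$ vanishes where $d\ge Mt$. By \eqref{eq:normal}, the integral on the left is therefore equal to
\begin{equation}\label{eq:layer}
\int_{\partial\Omega}\int_0^M\bigl[t^sh(z+tr\nu)\bigr]\,\bigl[t^{1-s}D_tu(z+tr\nu)\bigr]\,(1+O(t))\,dr\,d\sigma(z),
\end{equation}
where $\nu=\nu(z)$. The first bracket is bounded by $Cr^{-s}$, by \eqref{eq:h-bound}. The second is bounded by a constant, by \eqref{eq:Phi} and since $u\in C^s(\R^N)$. So we may pass to the limit under the integral.

Fix $z\in\partial\Omega$ and put $a=\cX(z)\cdot\nu$. If $y_t\to y$ in $\R^N$, then $\delta(z+ty_t)/t\to(-y\cdot\nu)_+$, and \eqref{eq:reg} gives
\begin{equation}\label{eq:blowup}
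t^{-s}u(z+ty_t)\to\psi_u(z)(-y\cdot\nu)_+^s .
\end{equation}
Since $\Phi_t^{\pm1}(z+tr\nu)=z+t\bigl(r\nu\pm\cX(z)+O(t)\bigr)$, the second bracket has the limit
\begin{equation}\label{eq:D-limit}
\lim_{t\to0^+}t^{1-s}D_tu(z+tr\nu)=-\psi_u(z)\bigl[(a-r)_+^s-(-a-r)_+^s\bigr].
\end{equation}

For the first bracket, note that the ball $B_t(z+t\nu)$ does not meet $\Omega$. Hence
\[
t^sh(z+t\nu)=-c_{N,s}\int_{|y-\nu|\ge1}\frac{t^{-s}u(z+ty)}{|y-\nu|^{N+2s}}\,dy,
\]
and the integrand is bounded by $C|y-\nu|^{-N-s}$. By \eqref{eq:blowup}, this tends to $-\kappa\,\psi_u(z)$, where
\[
\kappa=c_{N,s}\int_{\R^N}\frac{(-y\cdot\nu)_+^s}{|y-\nu|^{N+2s}}\,dy
=c_{1,s}\int_0^\infty\frac{\tau^s\,d\tau}{(1+\tau)^{1+2s}}
=c_{1,s}\frac{\Gamma(1+s)\Gamma(s)}{\Gamma(1+2s)}.
\]
Here we integrated over the hyperplanes $y\cdot\nu=-\tau$, using that
\[
c_{N,s}\int_{\R^{N-1}}(|y'|^2+\ell^2)^{-\frac N2-s}\,dy'=c_{1,s}\,\ell^{-1-2s}\qquad\text{for }\ell>0.
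\]
The duplication formula gives $c_{1,s}=\frac{\Gamma(1+2s)}{\Gamma(s)\Gamma(1-s)}$. Replacing $t$ by $tr$, we thus find
\begin{equation}\label{eq:h-limit}
\lim_{t\to0^+}t^sh(z+tr\nu)=-\frac{\Gamma(1+s)}{\Gamma(1-s)}\,\psi_u(z)\,r^{-s}.
\end{equation}

Finally, $|a|<M$, and for either sign of $a$ we have
\[
\int_0^Mr^{-s}\bigl[(a-r)_+^s-(-a-r)_+^s\bigr]dr=a\int_0^1\tau^{-s}(1-\tau)^s\,d\tau=a\,\Gamma(1-s)\Gamma(1+s).
\]
The lemma follows on inserting \eqref{eq:D-limit} and \eqref{eq:h-limit} in \eqref{eq:layer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quot}]
Take $\vp=D_tu$ in \eqref{eq:whole} and apply Lemmas \ref{lem:bulk} and \ref{lem:bdry}.
\end{proof}

It remains to identify the left side of \eqref{eq:quot}. We write $[w]_s$ for the H\"older seminorm of exponent $s$ of a function $w$ on $\R^N$.

\begin{lemma}\label{lem:interior}
Suppose that $w:\R^N\to\R$ satisfies
\begin{equation}\label{eq:grad}
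[w]_s<\infty,\qquad w\in C^1(\Omega),\qquad|\nabla w|\le C\delta^{s-1}\quad\text{in }\Omega .
\end{equation}
Then $D_tw\to2\,\nabla w\cdot\cX$ in $L^1(\Omega)$ as $t\to0^+$.
\end{lemma}

\begin{proof}
Pointwise convergence follows from \eqref{eq:Phi}. Where $\delta\ge2Mt$, the mean value theorem gives $|D_tw|\le C\delta^{s-1}$. Where $0<\delta<2Mt$, the H\"older bound gives $|D_tw|\le Ct^{s-1}\le C\delta^{s-1}$. As $\delta^{s-1}\in L^1(\Omega)$, dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poh}, and of Theorem \ref{thm:ibp} for $2s>1$]
In both cases, interior estimates show that $w=u$ satisfies \eqref{eq:grad}. This is \cite[Lemma 2.9]{RS-reg} if $2s>1$ and $g\in L^\infty(\Omega)$, and it is \cite[Corollary 1.6(a)]{RS-reg} for bounded weak solutions of \eqref{eq:semilinear} and any $s\in(0,1)$. So Theorem \ref{thm:quot} and Lemma \ref{lem:interior} give \eqref{eq:ibp}, with an absolutely convergent integral.

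In the setting of Theorem \ref{thm:poh}, the function $F(u)\in W^{1,1}(\Omega)\cap C(\overline\Omega)$ vanishes on $\partial\Omega$. Therefore
\[
\int_\Omega f(u)\,\nabla u\cdot\cX\,dx=-\int_\Omega F(u)\dv\cX\,dx,
\]
and \eqref{eq:ibp} becomes \eqref{eq:poh}.
\end{proof}

\section{Proof of the integration by parts formula for \texorpdfstring{$2s\le1$}{2s<=1}}\label{sec:small}

Let now $2s\le1$ and $g\in L^\infty(\Omega)\cap C^\alpha_{loc}(\Omega)$ with $\alpha>1-2s$, and extend $g$ by zero. Then $u\in C^1(\Omega)$ by the interior Schauder estimates (see \cite{Sil} and \cite[Section 2]{RS-reg}), but the gradient bound in \eqref{eq:grad} is no longer available. We recover it by subtracting the potential of $g$.

We use two classical facts, for which we refer to \cite[Section 2]{Bucur}. First, $\Ds$ has a fundamental solution $G$, which is a multiple of $|x|^{2s-N}$, or of $\log|x|$ if $N=2s=1$. In both cases
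\begin{equation}\label{eq:G}
|\nabla G(x)|=C|x|^{2s-N-1}.
\end{equation}
Second, a smooth function $w$ on $\R^N$ with $[w]_s<\infty$ and $\Ds w=0$ in $B_r(x_0)$ satisfies, for $|x|<r$, the Poisson formula of M.~Riesz,
\begin{equation}\label{eq:poisson}
w(x_0+x)=\int_{|y|>r}P_r(x,y)w(x_0+y)\,dy,\quad P_r(x,y)=\frac{\gamma_{N,s}}{|x-y|^{N}}\Bigl(\frac{r^2-|x|^2}{|y|^2-r^2}\Bigr)^s.
\end{equation}
The constant $\gamma_{N,s}>0$ is such that $P_r(x,\cdot)$ has integral $1$.

\begin{lemma}\label{lem:split}
Let $v=G*g$. Then $w=u-v$ satisfies \eqref{eq:grad}.
\end{lemma}

\begin{proof}
For $0<|x|\le|y|$, we have
\[
|G(x)-G(y)|\le C|x|^{s-N}\int_{|x|}^{|y|}r^{s-1}\,dr\le C|x|^{s-N}|x-y|^s.
\]
Hence $[v]_s\le C\sup_{x\in\R^N}\int_\Omega|x-y|^{s-N}dy<\infty$, and so $[w]_s<\infty$. Moreover, $\Ds w=0$ in $\Omega$ in the sense of distributions. If $x_0\in\Omega$ and $r=\delta(x_0)/2$, then \eqref{eq:poisson} holds for the mollifications of $w$, and by uniform convergence for $w$ itself. Thus $w\in C^1(\Omega)$. Since $|\nabla_xP_r(0,y)|=N|y|^{-1}P_r(0,y)$, we get
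\[
|\nabla w(x_0)|\le N\int_{|y|>r}P_r(0,y)\frac{|w(x_0+y)-w(x_0)|}{|y|}\,dy\le N[w]_s\,r^{s-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ibp} for $2s\le1$]
For a Lipschitz field $\cY$, put
\[
\Lambda(\cY)=\lim_{t\to0^+}\int_\Omega g\,D_t^\cY u\,dx .
\]
By Theorem \ref{thm:quot}, this limit exists, and $\Lambda(\cX)$ is the right side of \eqref{eq:ibp}. The fields $\cX_k=\zeta_k\cX$ have compact support in $\Omega$, where $u$ is of class $C^1$. Hence
\[
\Lambda(\cX_k)=2\int_\Omega\zeta_k\,g\,\nabla u\cdot\cX\,dx,
\]
and we only have to show that $\Lambda(\cX_k)\to\Lambda(\cX)$.

Write $u=v+w$ as in Lemma \ref{lem:split}. Let $\Phi_t=\id+t\cY$, with Jacobian determinant $J_t$. The substitution $y\mapsto\Phi_t(y)$, made in the integral defining $v(\Phi_t(x))$ and in $\int g(y)v(\Phi_t^{-1}(y))\,dy$, gives
\[
\int_\Omega g\,D_t^\cY v\,dx=\iint_{\R^{2N}}g(x)g(\Phi_t(y))J_t(y)\,\frac{G(\Phi_t(x)-\Phi_t(y))-G(x-y)}{t}\,dxdy .
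\]
By \eqref{eq:G}, the quotient is bounded by $C|x-y|^{2s-N}$. The function $g$ is bounded, compactly supported and continuous off $\partial\Omega$, so dominated convergence applies. Together with Lemma \ref{lem:interior} for $w$, it yields
\begin{equation}\label{eq:Lambda}
\begin{split}
\Lambda(\cY)={}&2\int_\Omega g\,\nabla w\cdot\cY\,dx\\
&+\iint_{\Omega\times\Omega}g(x)g(y)\,(\cY(x)-\cY(y))\cdot\nabla G(x-y)\,dxdy .
\end{split}
\end{equation}

Since $\tau\chi'(\tau)$ is bounded, we have $|\cX_k|\le C$ and $|\nabla\cX_k|\le C/\delta$ in $\Omega$, uniformly in $k$. Distinguishing whether or not $|x-y|<\delta(x)/2$, we deduce that
\[
|\cX_k(x)-\cX_k(y)|\le C\min\Bigl\{1,\frac{|x-y|}{\delta(x)}\Bigr\}\le C\Bigl(\frac{|x-y|}{\delta(x)}\Bigr)^{1-s}\qquad\text{for }x,y\in\Omega .
\]
For $\cY=\cX_k$, the two integrands in \eqref{eq:Lambda} are therefore bounded by the integrable functions $C\delta(x)^{s-1}$ and $C\delta(x)^{s-1}|x-y|^{s-N}$. As $\cX_k\to\cX$ pointwise in $\Omega$, we conclude that $\Lambda(\cX_k)\to\Lambda(\cX)$.
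\end{proof}

\begin{thebibliography}{99}

\bibitem{Bucur} C. Bucur, \emph{Some observations on the Green function for the ball in the fractional Laplace framework}, Commun. Pure Appl. Anal. 15 (2016), 657--699.

\bibitem{CC} H. Chen and R. Chen, \emph{Pohozaev identities for the fractional-logarithmic Laplacian}, arXiv:2612.28029.

\bibitem{DRSV} S. Dipierro, X. Ros-Oton, J. Serra and E. Valdinoci, \emph{Non-symmetric stable operators: regularity theory and integration by parts}, arXiv:2012.04833.

\bibitem{DFW-Had} S. M. Djitte, M. M. Fall and T. Weth, \emph{A fractional Hadamard formula and applications}, Calc. Var. Partial Differential Equations 60 (2021), Paper No. 231.

\bibitem{DFW} S. M. Djitte, M. M. Fall and T. Weth, \emph{A generalized fractional Pohozaev identity and applications}, arXiv:2112.10653.

\bibitem{FJ} M. M. Fall and S. Jarohs, \emph{Gradient estimates in fractional Dirichlet problems}, Potential Anal. 54 (2021), 627--636.

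\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, \emph{Stable cones in the thin one-phase problem}, arXiv:2009.11626.

\bibitem{Grubb} G. Grubb, \emph{Integration by parts and Pohozaev identities for space-dependent fractional-order operators}, J. Differential Equations 261 (2016), 1835--1879.

\bibitem{Ortega} A. Ortega, \emph{Boundary concentration and Pohozaev identity for the fractional $p$-Laplacian}, arXiv:2611.27394.

\bibitem{RS-reg} X. Ros-Oton and J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014), 275--302; numbering as in arXiv:1207.5985.

\bibitem{RS-Poh} X. Ros-Oton and J. Serra, \emph{The Pohozaev identity for the fractional Laplacian}, Arch. Ration. Mech. Anal. 213 (2014), 587--628.

\bibitem{RSV} X. Ros-Oton, J. Serra and E. Valdinoci, \emph{Pohozaev identities for anisotropic integro-differential operators}, Comm. Partial Differential Equations 42 (2017), 1290--1321.

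\bibitem{Sil} L. Silvestre, \emph{Regularity of the obstacle problem for a fractional power of the Laplace operator}, Comm. Pure Appl. Math. 60 (2007), 67--112.

\end{thebibliography}

\end{document}
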